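\documentclass[12pt]{amsart}

\usepackage{fullpage,amssymb,enumerate}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\begin{document}

\title[Fermat's quadruple]%
      {Two elliptic curves, a congruence modulo 5, \\ and Fermat's diophantine quadruple}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Stoll has shown that Euler's number $777480/8288641$ is the only rational number that
  extends $(1,3,8,120)$ to a rational diophantine quintuple. His proof rests on machine
  computations with a curve of genus~$2$ and an elliptic curve over a quartic field.
  We give a proof that needs no number field other than~$\Q$ and can be checked entirely
  by hand. To any three solutions we attach a quotient of two determinants. One elliptic
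  curve shows that this quotient is $4$ modulo~$5$, and another shows that it is $2$ modulo~$5$.
  So there are only two solutions, zero and Euler's.

  We then deduce the corresponding uniqueness statement over~$\Q(t)$.
\end{abstract}

\maketitle


\section{Introduction}

The purpose of this paper is to determine by elementary means the rational numbers~$z$ for which
\begin{equation} \label{E:four}
  z + 1\,, \quad 3z + 1\,, \quad 8z + 1\,, \quad 120z + 1 \qquad \text{are all squares.}
\end{equation}
A list of $m$ distinct nonzero rational numbers is called a \emph{rational diophantine $m$-tuple}
if the product of any two of them is one less than a square. So, apart from $z = 0$, we are asking
for the extensions of Fermat's quadruple $(1,3,8,120)$ to a quintuple. Euler found
$z = 777480/8288641$, and Stoll~\cite[Section~4]{Sto19} proved that there is no other.

Stoll performs a two-cover descent on the curve $y^2 = 5(x^2+119)(x^2+39)(x^2+14)$. This leads to
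an elliptic curve over $\Q(\sqrt{-119},\sqrt{-39})$, for which he computes the $2$-Selmer group,
saturates a subgroup of rank~$2$ and applies Elliptic Curve Chabauty. These steps are done
in Magma. We know of no earlier proof that avoids such computations. The proof below replaces them
by arguments that are printed in full. From the theory of elliptic curves it takes only the group law,
its compatibility with reduction, and the $2$-descent map.

We look at the conditions in~\eqref{E:four} three at a time. If $z = u/w$ in lowest terms is a
solution, then $1+az$, $1+bz$, $1+cz$ are squares for $(a,b,c) = (1,3,8)$, and $u/(w+u)$ has the same
property for $(a,b,c) = (2,7,119)$. In Section~\ref{S:descent} we show that for either triple the
numbers with this property come from the odd multiples of a single point on an elliptic curve.
Section~\ref{S:rec} gives recurrences for these numbers and their denominators.
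In Section~\ref{S:five} we deduce that five times the second divided difference of the denominator
with respect to the numerator is constant modulo~$5$. Replacing $w$ by $w+u$ does not change a second
divided difference, but the constants for the two triples are different. Hence \eqref{E:four} cannot
have three solutions; this is Theorem~\ref{T:Fermat}. Section~\ref{S:generic}, which is not needed for that
theorem, derives Stoll's result on the quadruple $\bigl(t-1,t+1,4t,4t(4t^2-1)\bigr)$ over~$\Q(t)$.

The method has several antecedents. Our elliptic curves are the two quotients of Stoll's curve of
genus~$2$. He remarks that both have rank~$1$, so that the Quadratic Chabauty method of Balakrishnan
and Dogra~\cite{BD18} would apply. For bielliptic curves that method was simplified by
Bianchi~\cite{Bia20} and by Bianchi and Padurariu~\cite{BP22}, who compute with $p$-adic heights at
good primes and then use the Mordell-Weil sieve. Our argument is an elementary form of the same idea,
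with the denominator in the role of the height. It works at the bad prime~$5$, where all solutions
lie in one residue class and no sieve is needed. Keeping track of the pair $(u,w)$ instead of the ratio,
and calculating only modulo~$p^2$, is in the spirit of Edixhoven and Lido~\cite{EL21}.
The $p$-adic interpolation of a recurrence goes back to Skolem; we do it with finite differences,
as Poonen does in~\cite{Poo14}. For the elliptic curve attached to a triple, and the description of the
extensions of the triple by a coset of~$2E(\Q)$, see Dujella~\cite{Duj01}.


\section{Descent on two elliptic curves} \label{S:descent}

In this section and the next two, $(a,b,c)$ is either $(1,3,8)$ or $(2,7,119)$.
We call $z \in \Q$ \emph{admissible} if $1+az$, $1+bz$ and $1+cz$ are nonzero squares.
Fractions $u/w$ are always in lowest terms with $w > 0$.
We set $\sigma = abc$ and $h = (a+b+c)/2$ and consider the elliptic curve
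\[ E \colon y^2 = (1+az)(1+bz)(1+cz) \qquad \text{with the point} \quad P = (0,1)\,. \]
In terms of $x = \sigma z$ and $(e_1,e_2,e_3) = (ab,ac,bc)$, the equation reads
$(\sigma y)^2 = (x+e_1)(x+e_2)(x+e_3)$. Let $T_i$ be the point of order~$2$ with $x = -e_i$.

The descent map
\[ \delta \colon E(\Q) \longrightarrow (\Q^\times/\Q^{\times 2})^3\,, \qquad
   Q \longmapsto (x+e_1,\, x+e_2,\, x+e_3)\,,
\]
in which a vanishing entry is replaced by the product of the other two, is a homomorphism with
kernel~$2E(\Q)$; see~\cite[Proposition~X.1.4]{Sil09}. We represent $\delta(Q)$ by squarefree integers
$(d_1,d_2,d_3)$. Their product is a square, and $d_3 > 0$. A prime dividing~$d_i$ divides exactly one
other~$d_j$. It then divides $e_i - e_j$, because the denominator of~$x$ is a square.
We have the following values; the set of primes~$S$ will be used in a moment.
\[ \renewcommand{\arraystretch}{1.2}
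   \begin{array}{|c|c|c|c|c|} \hline
     (e_1,e_2,e_3) & \delta(P) & \delta(T_1) & \delta(T_2) & S \\ \hline\hline
     (3,8,24) & (3,2,6) & (105,5,21) & (-5,-5,1) & \{3,5,7\} \\
     (14,238,833) & (14,238,17) & (26,14,91) & (-14,-170,595) & \{5,13,17\} \\ \hline
   \end{array}
\]
In particular, the coset $P + 2E(\Q)$ does not meet~$E[2]$. Since $x + e_1 = e_1(1+cz)$, and similarly
for $e_2$ and~$e_3$, the admissible numbers are exactly the $z$-coordinates of the points in this coset.

\begin{lemma} \label{L:mod2}
  The group $E(\Q)/2E(\Q)$ is generated by $P$, $T_1$ and~$T_2$.
\end{lemma}

\begin{proof}
  The primes of~$S$ occurring in $\delta(P)$, $\delta(T_1)$, $\delta(T_2)$ form the sets
  $\{3\}$, $\{3,5,7\}$, $\{5\}$ for the first triple and $\{17\}$, $\{13\}$, $\{5,17\}$ for the second.
  So by adding a combination of $P$, $T_1$, $T_2$ to a given point~$Q$, we can arrange that no prime
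  of~$S$ occurs in $\delta(Q) = (d_1,d_2,d_3)$. We must show that $\delta(Q)$ is then trivial.
  Now $Q$ cannot have order~$2$, so we may assume that it is an affine point with $y \neq 0$.
  For $\{i,j,k\} = \{1,2,3\}$ and a prime~$p$, we observe that
  \begin{equation} \label{E:local}
    v_p(e_i - e_j) = 1 \quad\text{and}\quad p \nmid d_i d_j
      \qquad\Longrightarrow\qquad \text{$d_k$ is a square modulo~$p$.}
  \end{equation}
  Indeed, the valuations of $x+e_i$ and $x+e_j$ are even, so they cannot both be positive.
  Hence $(x+e_i)/(x+e_j) \equiv 1 \bmod p$, and this quotient is $d_k$ times a square.

  For the first triple, the differences $e_2-e_1$, $e_3-e_1$, $e_3-e_2$ are $5$, $21$, $16$.
  So $d_1 = \pm 1$ and $d_3 \in \{1,2\}$. By~\eqref{E:local}, $d_3$ is a square modulo~$5$, hence
  $d_3 = 1$. Then $d_2 = d_1$ is a square modulo~$3$, hence equal to~$1$.

  For the second triple, the differences are $2^5 \cdot 7$, $3^2 \cdot 7 \cdot 13$ and
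  $5 \cdot 7 \cdot 17$. So $d_1 \mid 42$ and $d_2 \mid 14$. By~\eqref{E:local}, $d_1$ is a square
  modulo~$5$ and modulo~$17$, which leaves $d_1 \in \{\pm 1, \pm 21\}$. Then $d_2$ is odd and a square
  modulo~$13$, so $d_2 = \pm 1$. Suppose that $d_1 = \pm 21$, so that $d_3 = 21$. Then $v_7(x+238)$ is
  positive and even, whence $(x+833)/7 \equiv 85 \equiv 1 \bmod 7$. But $(x+833)/7$ is $3$ times a square,
  and $3$ is not a square modulo~$7$. Therefore $d_1 = d_2 = \pm 1$ and $d_3 = 1$,
  and \eqref{E:local} with $p = 7$ shows that the sign is positive.
\end{proof}

\begin{lemma} \label{L:coprime}
  If $u/w$ is admissible, then
  \[ A_0 = w\,, \quad A_1 = w + au\,, \quad A_2 = w + bu\,, \quad A_3 = w + cu \]
  are pairwise coprime positive squares.
\end{lemma}

\begin{proof}
  The $A_i$ are positive and lie in one square class. No prime divides all of them, since
  $\gcd(a,b) = 1$. So they are squares. If a prime~$p$ divides two of them, then $p \nmid u$, and $p^2$
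  divides the difference of the corresponding two of $0,a,b,c$. Thus $p = 2$, or else $p = 3$ divides
  $A_1$ and~$A_3$ for the second triple. Two of the squares differ by~$2u$, so $u$ is even, which rules
  out $p = 2$. In the other case $A_0 \equiv u$ and $A_2 \equiv -u \bmod 3$ cannot both be squares.
\end{proof}

\begin{proposition} \label{P:multiples}
  The admissible numbers are the $z$-coordinates of the points $nP$ with $n$ odd.
\end{proposition}

\begin{proof}
  Let $Q = (z,y) \in P + 2E(\Q)$, with $z = u/w$. We show by induction on~$|u|$ that $Q$ is an odd
  multiple of~$P$. If $u = 0$, then $Q = \pm P$; so let $u \neq 0$. By Lemma~\ref{L:mod2},
  $Q \in \pm P + 4E(\Q)$. Hence $Q \pm P = 2Q'$ for a suitable sign and some $Q' \in P + 2E(\Q)$.
  Write $z(Q') = u'/w'$. It suffices to prove that $|u'| < |u|$, and we may assume $u' \neq 0$.

  Let $A_0, \ldots, A_3$ be the squares attached to~$u'/w'$. The addition and duplication formulas give
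  \[ x(Q \pm P) = \frac{2(w^2 + huw \mp w^2 y)}{u^2} \qquad\text{and}\qquad
     x(2Q') + bc = \frac{M^2}{4 A_0 A_1 A_2 A_3}\,,
  \]
  where $M = \sigma u'^2 + 2bc\,u'w' + (b+c-a)w'^2$. The number $w^2 y$ is an integer, since its square is.
  So the denominator of $x(2Q') = x(Q \pm P)$ divides~$u^2$. On the other hand,
  \[ u' M = A_2 A_3 (A_0 + A_1) - A_0 A_1 (A_2 + A_3) \]
  is prime to each~$A_i$ by Lemma~\ref{L:coprime}, so this denominator is a multiple of $A_0 A_1 A_2 A_3$.
  Two of the~$A_i$ exceed~$|u'|$, namely $A_2, A_3$ if $u' > 0$ and $A_0, A_1$ if $u' < 0$.
  Hence $u'^2 < A_0 A_1 A_2 A_3 \le u^2$.
\end{proof}


\section{Recurrences for the odd multiples} \label{S:rec}

We set $s = h^2 - (ab+ac+bc)$ and $N = 4(\sigma + hs)$. The values are as follows.
\[ \renewcommand{\arraystretch}{1.2}
   \begin{array}{|c|c|c|c|c|} \hline
     (a,b,c) & \sigma & h & s & N \\ \hline\hline
     (1,3,8) & 24 & 6 & 1 & 120 \\
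     (2,7,119) & 1666 & 64 & 3011 & 777480 \\ \hline
   \end{array}
\]
In both cases $s$ is prime to~$2\sigma$, hence also to~$N$. Furthermore,
$s \equiv 1$, $N \equiv 0$ and $\sigma \not\equiv 0 \bmod 5$. The equation of~$E$ can be written as
\begin{equation} \label{E:curve}
  y^2 = (1+hz)^2 - z^2 (s - \sigma z)\,,
\end{equation}
so the tangent $y = 1+hz$ at~$P$ meets $E$ again in $-2P = \bigl(s/\sigma, N/(4\sigma)\bigr)$.

For odd~$n$, we write
\[ nP = (z_n, y_n)\,, \qquad z_n = u_n/w_n\,, \qquad \lambda_n = s - \sigma z_n\,. \]
The points with nonsingular reduction modulo~$5$ form a group on which reduction is a
homomorphism~\cite[Proposition~VII.2.1]{Sil09}. This group contains~$P$, and $2P$ reduces to a point
with $y = 0$, which has order~$2$. Therefore
\begin{equation} \label{E:mod5}
  z_n \equiv 0\,, \qquad y_n \equiv (-1)^{(n-1)/2}\,, \qquad \lambda_n \equiv 1 \pmod 5\,.
\end{equation}

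\begin{lemma} \label{L:rec}
  For all odd~$n$, we have
  \begin{enumerate}[\upshape(1)]
    \item $z_{n+2} - z_{n-2} = N y_n/\lambda_n^2$,
    \item $\lambda_n \lambda_{n+2} = s^2 - \sigma N (1 + h z_n + y_n)/(2\lambda_n)$,
    \item $w_{n+2}\, w_{n-2} = w_n^2 \lambda_n^2$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The points $-2P$, $-nP$ and $(n+2)P$ lie on a line $y = 1 + hz - \mu_n (s - \sigma z)$, where
  \begin{equation} \label{E:mu}
    \mu_n = \frac{1 + h z_n + y_n}{\lambda_n} = \frac{1 + h z_{n+2} - y_{n+2}}{\lambda_{n+2}}\,.
  \end{equation}
  Substituting the line into~\eqref{E:curve} and cancelling $s - \sigma z$, we obtain
  \[ (z - z_n)(z - z_{n+2}) = z^2 - (2h\mu_n + \sigma\mu_n^2) z + (s\mu_n^2 - 2\mu_n)\,. \]
  It follows that
  \begin{equation} \label{E:sym}
    s(z_n + z_{n+2}) - \sigma z_n z_{n+2} = \tfrac{1}{2} N \mu_n\,, \qquad
    z_n + z_{n+2} + h z_n z_{n+2} = \tfrac{1}{4} N \mu_n^2\,.
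  \end{equation}
  The first of these equations gives~(2). Subtracting from it the same equation for $n-2$ gives~(1),
  since $\mu_n - \mu_{n-2} = 2y_n/\lambda_n$ by~\eqref{E:mu}.

  For~(3), write $u = u_n$, $w = w_n$ and $D = w\lambda_n = sw - \sigma u$. Eliminating $\mu_n$
  from~\eqref{E:sym} yields a symmetric relation between $z_n$ and~$z_{n+2}$. It shows that
  $z_{n+2}$ and~$z_{n-2}$, which are distinct by~(1), are the two roots of
  \[ F(X) = (DX + su)^2 - Nw\bigl((w + hu)X + u\bigr) \in \Z[X]\,. \]
  Suppose that a prime~$p$ divides all coefficients of~$F$. Then it divides
  \[ D\,, \qquad Nw(w+hu) \qquad\text{and}\qquad u(s^2 u - Nw)\,. \]
  If $p \mid u$, then $p \nmid w$, so $p$ divides both $s$ and~$N$, which is impossible. Hence $p \nmid u$.
  Also $p \nmid s$, since otherwise $p \mid D$ would give $p \mid \sigma$. The third expression now shows
  that $p \nmid Nw$, and the second that $p \mid w + hu$. But then $p$ divides $4s(w+hu) - 4D = Nu$,
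  a contradiction. So $F$ is primitive, and Gauss's lemma gives
  $F = (w_{n+2}X - u_{n+2})(w_{n-2}X - u_{n-2})$. Comparing leading coefficients proves~(3).
\end{proof}

Starting from $z_{\pm 1} = 0$ and $w_{\pm 1} = 1$, we find that $w_n \equiv 1 \bmod 5$ for all odd~$n$ and that
\begin{equation} \label{E:initial}
  u_{\pm 3} = N\,, \qquad w_{\pm 3} = s^2\,, \qquad w_{\pm 5} = (s^3 - \sigma N)^2\,.
\end{equation}


\section{A congruence modulo 5} \label{S:five}

Let $\Z_5\langle k \rangle$ be the ring of power series in~$k$ over~$\Z_5$ whose coefficients tend to zero.
Congruences between such series are meant coefficientwise. We set
\[ \beta = 4 \quad \text{for the triple $(1,3,8)$}\,, \qquad
   \beta = 2 \quad \text{for the triple $(2,7,119)$}\,.
\]

\begin{lemma} \label{L:series}
  There are $U, W \in \Z_5\langle k \rangle$ such that
  \[ u_{4k+1} = 5U(k) \quad\text{and}\quad w_{4k+1} = 1 + 5W(k) \qquad \text{for all $k \in \Z$.} \]
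  They satisfy $U \equiv \alpha k$ and $W \equiv \beta k^2 + \gamma k \bmod 5$,
  with $\alpha = \pm 1$ and some $\gamma \in \Z$.
\end{lemma}

\begin{proof}
  For a sequence $\varphi$ in~$\Z_5$ indexed by the odd integers, let
  $(\Delta\varphi)_n = \varphi_{n+4} - \varphi_n$. Let $R_m$ be the set of sequences with
  $\Delta^i \varphi \equiv 0 \bmod 5^i$ for $0 \le i \le m$, and let $R = \bigcap_m R_m$. The Leibniz rule
  \[ \bigl(\Delta^i(\varphi\psi)\bigr)_n
       = \sum_{j=0}^i \binom{i}{j} (\Delta^j \varphi)_n\, (\Delta^{i-j} \psi)_{n+4j}
  \]
  shows that $R_m$ is a $\Z_5$-algebra. It is closed under shifts of the index and under uniform limits,
  and it contains the sequence $(-1)^{(n-1)/2}$.

  By~\eqref{E:mod5}, both $1/\lambda_n$ and $(-1)^{(n-1)/2} y_n$ are the values at $z_n \in 5\Z_5$ of fixed
  power series over~$\Z_5$. (For the latter, expand the square root of the right hand side
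  of~\eqref{E:curve}.) So if $(z_n) \in R_m$, then $(1/\lambda_n)$ and~$(y_n)$ are in~$R_m$ as well.
  Lemma~\ref{L:rec}(1) then gives $\Delta z \in 5R_m$, whence $(z_n) \in R_{m+1}$. By induction,
  all three sequences are in~$R$. By parts (3) and~(2) of the same lemma, the sequence
  \[ \frac{w_{n+4}\, w_{n-4}}{w_n^2} = (\lambda_{n-2}\lambda_n)^2 (\lambda_n \lambda_{n+2})^2 \]
  is in $1 + 5R$. Taking $5$-adic logarithms, we see that $\ell_n = \log w_n \in 5\Z_5$ satisfies
  $\Delta^2 \ell \in 5R$. We have thus shown that
  \[ \Delta^m z \equiv 0 \bmod 5^m \qquad\text{and}\qquad \Delta^m \ell \equiv 0 \bmod 5^{m-1}
     \qquad \text{for all $m \ge 2$.}
  \]

  Whenever $\Delta^m \varphi \to 0$ uniformly, expanding $(1+\Delta)^k$ gives Newton's formula
  \[ \varphi_{4k+1} = \sum_{m \ge 0} \frac{(\Delta^m \varphi)_1}{m!}\, k(k-1) \cdots (k-m+1)
     \qquad \text{for all $k \in \Z$.}
  \]
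  Since $v_5(m!) \le \lfloor (m-1)/4 \rfloor$ for $m \ge 1$, this series converges in
  $5\Z_5\langle k \rangle$ for $\varphi = z$ and for $\varphi = \ell$. Its terms are divisible by~$25$
  for $m \ge 2$ in the first case and for $m \ge 3$ in the second. In~$\Z_5\langle k \rangle$ we then have
  $w = \exp \ell \equiv 1 + \ell$ and $u = zw \equiv z \bmod 25$. So $U$ and~$W$ exist, and modulo~$5$
  they are polynomials of degree at most $1$ and~$2$, respectively.

  We read off their coefficients at $k = 0, \pm 1$, using~\eqref{E:initial}. We have $U(0) = W(0) = 0$
  and $U(-1) = N/5 \equiv \pm 1 \bmod 5$. The coefficient of~$k^2$ in~$W$ is congruent to
  \[ \frac{W(-1) + W(1)}{2} = \frac{s^2 + (s^3 - \sigma N)^2 - 2}{10}\,. \]
  For the first triple, $(s, \sigma, N) \equiv (1,-1,-5) \bmod 25$, and we obtain
  $(1 + 16 - 2)/10 \equiv 4 \bmod 5$. For the second, $(s, \sigma, N) \equiv (11,16,5) \bmod 25$, so
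  $s^2 \equiv 21$ and $s^3 - \sigma N \equiv 1 \bmod 25$, and we obtain $(21 + 1 - 2)/10 = 2$.
\end{proof}

\begin{proposition} \label{P:invariant}
  Let $\mathbf{u}, \mathbf{w} \in \Z^3$ be the columns of numerators and of denominators of three distinct
  admissible numbers. Write $\mathbf{1}$ for the column of ones and $\mathbf{u}^2$ for the entrywise square
  of~$\mathbf{u}$. Then $\det(\mathbf{1}, \mathbf{u}, \mathbf{u}^2) \neq 0$, and
  \[ \kappa(\mathbf{u}, \mathbf{w})
       := 5\, \frac{\det(\mathbf{1}, \mathbf{u}, \mathbf{w})}{\det(\mathbf{1}, \mathbf{u}, \mathbf{u}^2)}
       \in \beta + 5\Z_5\,.
  \]
\end{proposition}

\begin{proof}
  By Proposition~\ref{P:multiples} and since $z_{-n} = z_n$, the three numbers are $z_{4k_i+1}$
  with distinct integers $k_1, k_2, k_3$. For $F, G \in \Z_5\langle k \rangle$, set
  \[ [F,G] = \frac{\det\bigl(1,\, F(k_i),\, G(k_i)\bigr)_{i=1,2,3}}{\det\bigl(1,\, k_i,\, k_i^2\bigr)_{i=1,2,3}}\,. \]
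  This is an integer when $F$ and~$G$ are powers of~$k$, because an alternating polynomial over~$\Z$
  is divisible by the Vandermonde determinant. By bilinearity and continuity, $[F,G]$ is always in~$\Z_5$,
  and its class modulo~$5$ depends only on $F$ and~$G$ modulo~$5$. So Lemma~\ref{L:series} gives
  $[U,W] \equiv \alpha\beta$ and $[U,U^2] \equiv \alpha^3 = \alpha \bmod 5$. In particular
  $[U,U^2]$ is a unit, and $\kappa(\mathbf{u}, \mathbf{w}) = [U,W]/[U,U^2] \equiv \beta \bmod 5$.
\end{proof}


\section{Application to Fermat's quadruple} \label{S:Fermat}

We now compare the two triples.

\begin{theorem}[Stoll] \label{T:Fermat}
  The rational solutions of~\eqref{E:four} are $z = 0$ and
  \[ z = \frac{777480}{8288641}\,. \]
  In particular, $(1,3,8,120)$ has exactly one extension to a rational diophantine quintuple.
\end{theorem}

\begin{proof}
  Both numbers are solutions. For the second, the four square roots are $3011$, $3259$, $3809$
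  and~$10079$, each divided by~$2879$.

  Let $z = u/w$ be any solution. Then $z \ge -1/120$, and equality is excluded because $119/120$ is
  not a square. So the four squares are nonzero, and $z$ is admissible for $(1,3,8)$.
  The fraction $z' = z/(1+z) = u/(w+u)$ is again in lowest terms with positive denominator.
  It is admissible for $(2,7,119)$, since
  \[ 1 + 2z' = \frac{1+3z}{1+z}\,, \qquad 1 + 7z' = \frac{1+8z}{1+z}\,, \qquad
     1 + 119z' = \frac{1+120z}{1+z}\,.
  \]

  Suppose that there are three distinct solutions, with numerators~$\mathbf{u}$ and
  denominators~$\mathbf{w}$. Applying Proposition~\ref{P:invariant} to each of the two triples, we obtain
  \[ \kappa(\mathbf{u}, \mathbf{w}) \equiv 4 \qquad\text{and}\qquad
     \kappa(\mathbf{u}, \mathbf{w} + \mathbf{u}) \equiv 2 \pmod 5\,.
  \]
  But $\det(\mathbf{1}, \mathbf{u}, \mathbf{w} + \mathbf{u}) = \det(\mathbf{1}, \mathbf{u}, \mathbf{w})$,
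  so the two left hand sides are equal. This contradiction proves the theorem.
\end{proof}


\section{The generic quadruple} \label{S:generic}

Fermat's quadruple is the member $t = 2$ of the family $\bigl(t-1, t+1, 4t, 4t(4t^2-1)\bigr)$.
For completeness we derive the result of~\cite[Section~7]{Sto19} on this family.
The idea of specializing at $t = 2$ is Stoll's. The rank that we need was first determined by
Dujella~\cite[Theorem~4]{Duj00}; here it follows from the argument of Lemma~\ref{L:mod2}.

\begin{theorem}[Stoll]
  There is exactly one nonzero $f \in \Q(t)$ for which $(t-1)f + 1$, $(t+1)f + 1$, $4tf + 1$ and
  $4t(4t^2-1)f + 1$ are squares in~$\Q(t)$, namely
  \[ f = \frac{4t(4t^2-1)(4t^2-2t-1)(4t^2+2t-1)(8t^2-1)}{(64t^6 - 80t^4 + 16t^2 - 1)^2}\,. \]
\end{theorem}

\begin{proof}
  We use the previous notation with $(a,b,c) = (t-1,t+1,4t)$, so that $s = 1$ and $N = 4t(4t^2-1)$.
  The identities \eqref{E:mu} and Lemma~\ref{L:rec}(1) remain valid. They give $\lambda_3 = 1 - \sigma N$,
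  $y_3 = N^2/4 - \lambda_3$ and $z_5 = N y_3/\lambda_3^2$. This is the function in the statement, and
  its value at $t = 2$ is Euler's number. It satisfies the first three conditions because
  $\delta(5P) = \delta(P)$, and the fourth because $N z_5 + 1 = \bigl(1 - N^2/(2\lambda_3)\bigr)^2$.

  Next we repeat the proof of Lemma~\ref{L:mod2} over the factorial ring~$\Z[t]$, with
  $S = \{t+1, 3t-1, 3t+1\}$. The three differences are $(t-1)(3t-1)$, $(t+1)(3t+1)$ and~$8t$, and
  $P$, $T_1$, $T_2$ give the subsets $\{t+1\}$, $S$, $\{3t-1\}$ of~$S$. This reduces us to
  $d_1 = \pm(t-1)^i$ and $d_3 = \pm 2^j t^l$ with $i,j,l \in \{0,1\}$. By the argument for~\eqref{E:local},
  $d_3(1/3)$ is a rational square, so $d_3 = 1$. In the same way $d_2(-1) = d_1(-1)$ is a rational square,
  so $d_1 = d_2 = 1$. Thus $P$, $T_1$, $T_2$ generate $E(\Q(t))/2E(\Q(t))$.

  The group $E(\Q(t))$ is finitely generated~\cite{LN59}, so its rank is at most~$1$. At $t = 2$ the
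  point~$P$ has infinite order by the Nagell-Lutz theorem, since $x(5P)$ is not an integer there.
  Specialization at a smooth fiber is injective on torsion~\cite[Proposition~VII.3.1]{Sil09}.
  It follows that specialization at $t = 2$ is injective on all of~$E(\Q(t))$.

  Now let $f$ satisfy the four conditions; it is the $z$-coordinate of some $Q \in E(\Q(t))$.
  It has no pole at $t = 2$, since otherwise the square $\bigl((t+1)f + 1\bigr)/\bigl((t-1)f + 1\bigr)$
  would take the value~$3$ there. By Theorem~\ref{T:Fermat}, $Q$ has the same specialization as one
  of $\pm P$, $\pm 5P$. So it is one of these points, and $f = 0$ or $f = z_5$.
\end{proof}


\end{document}
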